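\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dx}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{{\mathbb{R}_+}}
\newcommand{\Pb}{\mathbb{P}}

\title{The determinantal formula for the GOE Tracy-Widom distribution
from Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari and Spohn proved that the GOE Tracy-Widom distribution $F_1(s)$ is the
Fredholm determinant of the kernel $\Ai(x+y+s)$ on the half-line. We give a short
proof which starts from the same formula for $F_1(s)^2$. That formula is a product
of two Fredholm series, and the two agree term by term because one integral can be
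carried out in two orders.
\end{abstract}

\section{Introduction}
Let $H$ be an $N\times N$ real symmetric matrix drawn from the Gaussian orthogonal
ensemble (GOE), with density proportional to $e^{-\Tr(H^2)/2}$, and let $E_1$ be
its largest eigenvalue. The fluctuations of $E_1$ are governed by the Tracy-Widom
distribution function~\cite{TW96},
\begin{equation}
F_1(s)=\lim_{N\to\infty}\Pb\big(E_1\leq \sqrt{2N}+2^{-1/2}N^{-1/6}s\big).
\end{equation}
Forrester~\cite[(2.23) and (3.5)]{For00} expressed its square as a Fredholm
determinant,
\begin{equation}\label{eqFor}
F_1(s)^2=\det(\Id-R)_{[s,\infty)},
\end{equation}
where the subscript indicates the domain of integration and
\begin{equation}
R(x,y)=\int_\Rp\dx\lambda\,\Ai(x+\lambda)\Ai(y+\lambda)
+\Ai(x)\Big(1-\int_\Rp\dx\lambda\,\Ai(y+\lambda)\Big).
\end{equation}

A simpler kernel came out of the theory of growth processes. Sasamoto~\cite{Sas05}
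found that the height fluctuations of the totally asymmetric simple exclusion
process, in a region where the initial profile is flat, have the limit law
\begin{equation}\label{eqSas}
F_{\rm SA}(s)=\det(\Id-A)_{[s,\infty)},\qquad
A(x,y)=\tfrac12\Ai\big(\tfrac12(x+y)\big).
\end{equation}
Universality predicts that
\begin{equation}\label{eqMain}
F_{\rm SA}(s)=F_1(s),
\end{equation}
and Ferrari and Spohn~\cite{FS05} deduced this from (\ref{eqFor}). They reduce
(\ref{eqMain}) to an identity between a ratio of determinants and a matrix element
of a resolvent, which they verify by comparing logarithmic derivatives in $s$. This
takes a spectral bound on the Airy kernel, a trace formula, and a formula for the
derivative of the resolvent, obtained by resumming a Neumann series. Desrosiers and
Forrester~\cite{DF06} adapted the method to the hard edge. Krajenbrink~\cite{Kra21}
and Bothner~\cite{Bot23} extended the identity to general Hankel kernels. By a
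different route, Bisi and Zygouras~\cite{BZ22} obtain both (\ref{eqSas}) and the
Pfaffian expression for $F_1$ as scaling limits of formulas for last passage
percolation.

In this note we derive (\ref{eqMain}) from (\ref{eqFor}) with no resolvent, no
spectral or trace class estimate, and no differentiation in $s$. We keep the first
step of~\cite{FS05}, which splits the operator in (\ref{eqFor}) into two factors.
The new point is that the two factors have the same Fredholm series, by Fubini's
theorem.

\section{The identity}
As in~\cite{For00}, a determinant means its Fredholm series. For a measurable
kernel on $\Rp=[0,\infty)$ with $|L(x,y)|\leq c\,e^{-x}$ we thus set
\begin{equation}\label{eqSeries}
\det(\Id-L)=1+\sum_{n\geq 1}\frac{(-1)^n}{n!}\int_{\R_+^n}\dx^n x\,
\det\big[L(x_i,x_j)\big]_{i,j=1}^n .
\end{equation}
By Hadamard's inequality the $n$-th integrand is bounded by
$c^n n^{n/2}e^{-x_1-\cdots-x_n}$, so the series converges absolutely. The only
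general result we need is the product rule: for two such kernels,
\begin{equation}\label{eqProd}
\det(\Id-L)\det(\Id-M)=\det(\Id-L-M+LM),
\end{equation}
where $(LM)(x,y)=\int_\Rp\dx\lambda\,L(x,\lambda)M(\lambda,y)$. This is Fredholm's
multiplication theorem for bounded kernels on a finite measure
space~\cite[Section~3.4]{AGZ10}, applied to $e^xL(x,y)$ and $e^xM(x,y)$ with the
measure $e^{-x}\dx x$.

For $s\in\R$ put
\begin{equation}
g(x)=\Ai(x+s),\quad B(s)(x,y)=g(x+y),\quad
f(y)=1-\int_\Rp\dx\lambda\,g(y+\lambda),
\end{equation}
and write $|g\rangle\langle f|$ for the kernel $g(x)f(y)$. Since $\Ai$ and $\Ai'$
decay faster than exponentially at $+\infty$, for every $s_0$ there is a constant
$c$ such that
\begin{equation}\label{eqDecay}
|g(x)|+|g'(x)|\leq c\,e^{-s}e^{-x}\qquad\textrm{for }x\geq0,\ s\geq s_0.
\end{equation}
Hence (\ref{eqSeries}) and (\ref{eqProd}) apply to all determinants below. The
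substitutions $x\mapsto s+2x$ in (\ref{eqSas}) and $x\mapsto s+x$ in (\ref{eqFor})
give
\begin{equation}\label{eqShift}
F_{\rm SA}(s)=\det(\Id-B(s)),\qquad
F_1(s)^2=\det\big(\Id-B(s)^2-|g\rangle\langle f|\big).
\end{equation}

\begin{proposition}[Ferrari and Spohn]\label{Prop}
For every $s\in\R$,
\begin{equation}
\det(\Id-B(s))=F_1(s).
\end{equation}
\end{proposition}
\begin{proof}
Write $B=B(s)$ and let $C(x,y)=g(x)-g(x+y)$. Then
\begin{equation}
(C+B)(x,y)=g(x),\qquad (CB)(x,y)=g(x)\big(1-f(y)\big)-B^2(x,y),
\end{equation}
so that $C+B-CB=B^2+|g\rangle\langle f|$. By (\ref{eqProd}) and
Lemma~\ref{LemFubini} below,
\begin{equation}\label{eqSquare}
\det\big(\Id-B^2-|g\rangle\langle f|\big)=\det(\Id-C)\det(\Id-B)=\det(\Id-B)^2.
\end{equation}
In view of (\ref{eqShift}), this says that $F_1=|F_{\rm SA}|$.

It remains to fix the sign. By (\ref{eqDecay}) and dominated convergence in
(\ref{eqSeries}), $F_{\rm SA}$ is continuous and tends to $1$ at $+\infty$. If
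$F_{\rm SA}(s)$ were negative, $F_{\rm SA}$ would therefore vanish at some $t>s$.
Then $F_1(t)=0<F_1(s)$, which is impossible for a distribution function.
\end{proof}

\begin{lemma}\label{LemFubini}
Let $g\in C^1(\Rp)$ satisfy $|g(x)|+|g'(x)|\leq c\,e^{-x}$. Then the kernels
$B(x,y)=g(x+y)$ and $C(x,y)=g(x)-g(x+y)$ have the same Fredholm series. That is,
for every $n\geq1$,
\begin{equation}\label{eqLem}
\int_{\R_+^n}\dx^n y\,\det\big[g(y_i+y_j)\big]_{i,j=1}^n
=\int_{\R_+^n}\dx^n x\,\det\big[g(x_i)-g(x_i+x_j)\big]_{i,j=1}^n .
\end{equation}
\end{lemma}
\begin{proof}
Integrate $\det[-g'(x_i+y_j)]_{i,j=1}^n$ over the set of all $(x,y)$ with
$0\leq y_i\leq x_i$ for $i=1,\dots,n$. The integrand is bounded by
$n!\,c^n e^{-\sum_i(x_i+y_i)}$, so the order of integration is free. The variable
$x_i$ occurs only in row $i$, and $y_j$ only in column $j$. By multilinearity,
either set of variables can be integrated entry by entry. Since
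\begin{align}
-\int_{y_i}^\infty\dx x_i\,g'(x_i+y_j)&=g(y_i+y_j),\\
-\int_0^{x_j}\dx y_j\,g'(x_i+y_j)&=g(x_i)-g(x_i+x_j),
\end{align}
taking the $x$'s first gives the left side of (\ref{eqLem}), and taking the $y$'s
first gives the right side.
\end{proof}

\section{Outlook}
In operator language, $B=VX$ and $C=XV$, where $X$ has the kernel $-g'(x+y)$ and
$(Vu)(x)=\int_x^\infty\dx y\,u(y)$. Lemma~\ref{LemFubini} is thus an instance of
the familiar rule $\det(\Id-VX)=\det(\Id-XV)$, proved directly on the series.
Tracy and Widom~\cite{TW96} already used this rule, with differentiation and
integration operators, to reduce their matrix kernels to scalar ones. Here it
replaces both lemmas of~\cite{FS05}.

The proof of (\ref{eqSquare}) uses only the smoothness and decay of $g$, so the
symplectic case requires little more. Let $d_\pm=\det(\Id\pm B)$ and $h=1-f$, and
for bounded measurable $u$ set $\Phi(u)=\det(\Id-B^2-|g\rangle\langle u|)$. Applying
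(\ref{eqSquare}) to $g$ and to $-g$, and (\ref{eqProd}) to $B$ and $-B$, one finds
\begin{equation}
\Phi(1-h)=d_-^2,\qquad \Phi(-1-h)=d_+^2,\qquad \Phi(0)=d_-d_+.
\end{equation}
Because $|g\rangle\langle u|$ has rank one, each term of the series for $\Phi(u)$
is affine in $u$. Averaging the three values with weights
$\frac14,\frac14,\frac12$ therefore yields
\begin{equation}
\det\big(\Id-B^2+\tfrac12|g\rangle\langle h|\big)
=\tfrac14\big(\det(\Id-B)+\det(\Id+B)\big)^2.
\end{equation}
This is the known evaluation of the symplectic determinant~\cite[Section~2.1]{Kra21}.
Its right side is the square of the expression given in~\cite{FS05} for the
Tracy-Widom distribution with $\beta=4$.

\end{document}
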